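# Procrustes matching at the information-theoretic threshold in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two clouds of $n$ Gaussian points in $\mathbb R^d$ are $\rho$-correlated after an unknown permutation and an unknown orthogonal map. We give a deterministic polynomial-time algorithm that recovers the permutation at the sharp information-theoretic threshold whenever $1\ll d\le(\log n)^{3/2}/(\log\log n)^7$. This answers a question of Wang, Wu, Xu and Yolou. The algorithm estimates the orthogonal map in time $n^{1+o(1)}$, and it tolerates correlation as small as $(\log n)^{-1/4+o(1)}$. A low-degree bound suggests that the exponents $3/2$ and $1/4$ are optimal. The method resembles the multistage signatures of Mao, Rudelson and Tikhomirov for graphs.

## 1. Introduction

Let $x_1,\dots,x_n,z_1,\dots,z_n$ be independent $N(0,I_d)$ vectors, and let $\rho\in(0,1)$ be known. We observe the $x_i$ and
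$$y_i=\rho\,Qx_{\pi(i)}+\sigma z_i,\qquad \sigma=\sqrt{1-\rho^2},$$
where $\pi\in S_n$ and $Q\in O(d)$ are unknown. *Exact recovery* means finding $\pi$ with probability $1-o(1)$. *Almost exact recovery* allows $o(n)$ errors. This is the Procrustes matching problem. It is equivalent to the dot-product model of geometric graph matching, in which only the two Gram matrices are observed.

The relevant parameter is the mutual information of a matched pair,
$$J=\frac d2\log\frac1{1-\rho^2}.$$

### Previous results

**Known $Q$.** Dai, Cullina and Kiyavash [DCK] showed that linear assignment achieves exact recovery if $J-2\log n\to\infty$. For uniform $\pi$ and $d\to\infty$, they showed that exact recovery is impossible if $J\le(2-\delta)\log n$ for a fixed $\delta>0$. Almost exact recovery requires $J\ge(1-o(1))\log n$ [WWXY]. Both lower bounds also apply when $Q$ is unknown.

**Low dimension.** For unknown $Q$ and $d=o(\log n)$, Wang, Wu, Xu and Yolou [WWXY] obtained exact recovery when $\sigma=o(n^{-2/d})$ and almost exact recovery when $\sigma=o(n^{-1/d})$. Their algorithm runs in polynomial time only for bounded $d$. They posed as an open question whether a polynomial-time algorithm attains these thresholds when $d$ grows.

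Gong and Li [GL] proved that the Umeyama algorithm succeeds for $5\le d=O(\log n)$ if the noise is smaller by a factor $d^3$. They asked whether there is an information–computation gap when $d\to\infty$.

**High dimension.** Niu, Schramm and Xu [NSX] gave a polynomial-time algorithm for $\rho^2>\sqrt\alpha\approx0.58$, where $\alpha$ is Otter's constant, and $d$ at least a large power of $\log n$. With an inefficient estimator they obtained exact recovery when $\rho^2\ge C\max\{\log n/d,\sqrt{\log n/n}\}$ for a constant $C$.

Huang, Jiao, Li and Li [HJLL] treat every fixed $\rho>0$ in a spherical model where only thresholded inner products are observed. They need $d\ge(\log n)^{L(\rho)}$ and time $n^{C(\rho)}$.

### New results

Throughout, $n\to\infty$ and $d\to\infty$, since bounded $d$ is covered by [WWXY]. Running time counts real arithmetic operations, plus one $d\times d$ singular value decomposition. Consider the condition
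$$\rho^{-4}(\log d)^{13}\le\min\{d,\log n\}.\tag{H}$$

**Theorem 1.** *Under (H), a deterministic algorithm computes $\widehat Q\in O(d)$ in time $n^{1+o(1)}$ such that, for every fixed $a>0$ and all large $n$,*
$$\mathbb P\big(\|\widehat Q-Q\|_F>\sigma d^{-a}\big)\le d^{-a}.$$

**Theorem 2.** *Suppose that $d\le(\log n)^{3/2}/(\log\log n)^7$, or that (H) holds.*

*(a) If $J-2\log n\to\infty$, a deterministic algorithm achieves exact recovery in time $O(n^3)$.*

*(b) If $(J-\log n)/(\rho\sqrt d)\to\infty$, a deterministic algorithm achieves almost exact recovery in time $n^{2+o(1)}$.*

If $\sigma=o(n^{-2/d})$, then $J=2\log n+\omega(d)$. If $\sigma=o(n^{-1/d})$, then $J=\log n+\omega(d)$. So Theorem 2 answers the questions of [WWXY] and [GL].

Since $\rho^2d\le2J$, part (b) applies whenever $J\ge(1+\delta)\log n$. Together with the lower bounds above, this gives sharp thresholds, all attained in polynomial time:

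| Dimension | Exact recovery | Almost exact recovery |
|---|---|---|
| $d\sim c\log n$ | $\rho^2=1-e^{-4/c}$ | $\rho^2=1-e^{-2/c}$ |
| $\log n\ll d\le(\log n)^{3/2}/(\log\log n)^7$ | $\rho^2\sim4\log n/d$ | $\rho^2\sim2\log n/d$ |

To my knowledge, these constants were not known for unknown $Q$ even with unlimited computation, and no polynomial-time algorithm was known for vanishing $\rho$.

Section 7 gives low-degree evidence that a computational gap opens above $d=(\log n)^{3/2}$. The results here are asymptotic, and I have not optimized the logarithmic factors. They do not cover $d>\exp((\log n)^{1/13})$, where [NSX] and [HJLL] remain the best known.

### The idea

Mao, Rudelson and Tikhomirov [MRT] match graphs using features built in generations. A few label-free first-generation objects generate exponentially many second-generation objects. The signature of a vertex records its relation to the latter. Each coordinate is only weakly correlated across the two graphs, but the number of coordinates outweighs this loss.

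Our construction has a similar shape, with directions in $\mathbb R^d$ in place of vertex sets. The first generation is one moment tensor. The second consists of the $M!!\approx(M/e)^{M/2}$ directions obtained by contracting a power of this tensor that has $M$ indices. Correlation decays only like $\rho^M$, so the number of directions wins once $M$ is somewhat larger than $\rho^{-4}$.

The coordinates of a signature are dependent. In [MRT] this is handled by sparsification. Here we write the sum over all coordinates as an average over one Gaussian matrix, which reduces the variance to traces of words in two such matrices.

Large families of subgraph counts were used for graph matching in [BCLSS]. Tensor contractions are studied as invariant statistics in [KMW]. Hermite moments of unpaired samples are used for shuffled regression in [GWX].

### Conventions and standard facts

Inequalities are asserted for large $n$, and constants in $O(\cdot)$ are absolute. We write $d^{-\omega(1)}$ for a quantity that is $o(d^{-a})$ for every fixed $a$. The operator norm is $\|\cdot\|$. We use the following facts; see [Jan] for the first two.

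* **Wick's formula.** The mean of a product of centered jointly Gaussian variables is the sum, over pairings, of the products of covariances. For a product of Wick products, one omits every pairing that has a pair inside a single Wick product.
* **Hypercontractivity.** A polynomial $f$ of degree $r$ in Gaussian variables satisfies $\|f\|_k\le k^{r/2}\|f\|_2$ for $k\ge2$.
* **Concentration.** An $L$-Lipschitz function of a standard Gaussian vector deviates from its median, or from its mean, by more than $Lu$ with probability at most $2e^{-u^2/2}$. A $d\times d$ matrix $R$ with independent $N(0,1/d)$ entries satisfies $\mathbb P(\|R\|>4)\le e^{-2d}$.
* **Markov brothers' inequality.** On an interval of length $\lambda$, a polynomial $p$ of degree at most $k$ satisfies $\max|p'|\le(2k^2/\lambda)\max|p|$.

## 2. The estimator of $Q$

For a Euclidean space $E$, let $S^k(E)\subset E^{\otimes k}$ be the space of symmetric tensors. Define $\Phi_k:E\to S^k(E)$ by
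$$e^{\langle u,x\rangle-|u|^2/2}=\sum_{k\ge0}\frac{\langle u^{\otimes k},\Phi_k(x)\rangle}{\sqrt{k!}}.$$
Thus $\sqrt{k!}\,\Phi_k(x)$ is the Wick power ${:}x^{\otimes k}{:}$. In the natural orthonormal basis of $S^k(E)$, the coordinates of $\Phi_k$ are the orthonormal Hermite polynomials of degree $k$.

For orthogonal $U$ we have $\Phi_k(Ux)=U^{\otimes k}\Phi_k(x)$. If $x,y$ are jointly Gaussian standard vectors with cross-covariance $tI$, and $k\ge1$, then $\Phi_k(x)$ and $\Phi_k(y)$ are centered, with covariance $I$ and cross-covariance $t^kI$.

Let $r$ be the least odd integer that is at least $\log d$. Let $K$ be the least odd integer that is at least $2r^9\rho^{-4}$. Put $M=rK$, which is odd. By (H),
$$2r^{10}\rho^{-4}\le M\le3r^{10}\rho^{-4},\qquad Mr^2=o(\min\{d,\log n\}).\tag{1}$$

**First generation.** In $V=S^r(\mathbb R^d)$, compute
$$T=n^{-1/2}\sum_i\Phi_r(x_i),\qquad T'=n^{-1/2}\sum_i\Phi_r(y_i).$$

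**Second generation.** Compute $A=\Phi_K(T)$ and $A'=\Phi_K(T')$. These lie in $S^K(V)\subset(\mathbb R^d)^{\otimes M}$. For each perfect matching $\mu$ of $\{0,1,\dots,M\}$, define $v_\mu\in\mathbb R^d$ by
$$(v_\mu)_{i_0}=\sum_{i_1,\dots,i_M}A_{i_1\dots i_M}\prod_{\{b,c\}\in\mu}\mathbf 1\{i_b=i_c\}.$$
Define $v'_\mu$ from $A'$ in the same way.

**Comparing signatures.** The signature of a point $x$ in the first cloud is $(\langle x,v_\mu\rangle)_\mu$. That of a point $y$ in the second is $(\langle y,v'_\mu\rangle)_\mu$. Their inner product is proportional to $y^\top Bx$, where
$$B=K!\,d^{-(M+1)/2}\sum_\mu v'_\mu v_\mu^\top.$$
Let $\widehat Q$ be the orthogonal polar factor of $B$, that is, a maximizer of $\langle U,B\rangle$ over $U\in O(d)$. It is unique when $B$ is invertible.

The running time is $n\,d^{O(M)}$, which is $n^{1+o(1)}$ by (1).

The matrix $B$ does not depend on the order of the points. Applying orthogonal maps $U_1,U_2$ to the two clouds replaces $B$ by $U_2BU_1^\top$. So **in Sections 3–6 we assume $Q=I$ and $\pi=\mathrm{id}$.** For the same reason, the matching algorithms below can be run on any factorizations of the two Gram matrices.

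## 3. Traces of words

Let $R_1,R_2$ be independent $d\times d$ matrices with independent $N(0,1/d)$ entries, independent of the data. Write $R=R_1$.

A nonempty word $w$ in the letters $R_1,R_1^\top,R_2,R_2^\top$ is *reduced* if no letter is followed, cyclically, by its transpose. Powers of reduced words are reduced. Write $|w|$ for the length. Let $\mathcal G$ be the event that $\|R_1\|,\|R_2\|\le4$ and
$$|\operatorname{tr}w|\le r^{|w|}\sqrt M\qquad\text{for every reduced }w.$$

**Lemma 3.** $\mathbb P(\mathcal G^c)\le e^{-Mr^2/10}$.

*Proof.* The convex set $\mathcal C=\{\|R_1\|,\|R_2\|\le4\}$ has probability at least $1-2e^{-2d}$. On $\mathcal C$, a word of length $\ell\ge\log d$ satisfies $|\operatorname{tr}w|\le d4^\ell\le(4e)^\ell\le r^\ell$. There are at most $2d^2$ shorter words. Fix a reduced one, of length $\ell<\log d$.

We first show that $\mathbb E(\operatorname{tr}w)^2\le(2\ell)^\ell$. Expand $(\operatorname{tr}w)^2$ as a sum over $2\ell$ indices, one for each gap between cyclically consecutive letters in each copy of $w$. A contributing Wick pairing has weight $d^{-\ell}$. It identifies the row indices of paired entries, and also their column indices.

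An index can avoid being identified with another index only if its two adjacent letters are paired with each other and both use it as a row index, or both as a column index. Those letters would be transposes of each other, which is excluded. So at most $\ell$ indices are free, and each of the at most $(2\ell)^\ell$ pairings contributes at most $1$.

On $\mathcal C$, the gradient of $\operatorname{tr}w$ in $(R_1,R_2)$ is a sum of $\ell$ terms, each of Frobenius norm at most $4^{\ell-1}\sqrt d$. As a function of the standard Gaussian vector $\sqrt d(R_1,R_2)$, the restriction of $\operatorname{tr}w$ to $\mathcal C$ is therefore Lipschitz with constant $\ell4^{\ell-1}\le r^{\ell-1}$. Extend it to a function $f$ on the whole space with the same constant.

By the second moment bound, $|f|>2(2\ell)^{\ell/2}$ has probability at most $1/4+2e^{-2d}<1/2$. So the median of $f$ has absolute value at most $2(2\ell)^{\ell/2}\le r^\ell\sqrt M/2$. Concentration gives
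$$\mathbb P(|f|>r^\ell\sqrt M)\le2e^{-Mr^2/8}.$$
Hence $\mathbb P(\mathcal G^c)\le2e^{-2d}+4d^2e^{-Mr^2/8}$, and (1) finishes the proof. ∎

Call the sum of the absolute values of the coefficients of a polynomial its *size*. Let $F$ be a polynomial in the entries of $R_1,R_2$ of degree $O(M)$ and size $d^{O(M)}$. Since $M\le d$, we have $\|F\|_2\le d^{O(M)}$. By Cauchy–Schwarz and $r\ge\log d$,
$$\mathbb E\big[|F|;\mathcal G^c\big]\le d^{O(M)}e^{-Mr^2/20}\le\varepsilon_0:=e^{-Mr^2/30}.\tag{2}$$

For a matrix $W$, let $W^{[r]}$ be the restriction of $W^{\otimes r}$ to $V$. This operation respects products and transposes. Its trace is
$$\chi(W)=\operatorname{tr}W^{[r]}=\frac1{r!}\sum_{g\in S_r}\prod_{c}\operatorname{tr}W^{|c|},\tag{3}$$
where $c$ runs over the cycles of $g$. For a word $w$, the polynomial $\chi(w)$ has degree $r|w|$ and size at most $d^{r|w|}$. This justifies each use of (2) below.

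By (3), on $\mathcal G$ every reduced word with $|w|\ge2$ satisfies
$$|\chi(w)|\le r^{r|w|}M^{r/2}\le\Lambda^{|w|},\qquad\Lambda:=(rM^{1/4})^r.\tag{4}$$

The next lemma shows that a word of length one contributes much more than $\Lambda$. Put
$$\zeta=\operatorname{tr}R\sim N(0,1),\qquad \Psi(R)=\sum_{g\in S_K}\prod_c\chi(R^{|c|}),$$
$$N=\big(\mathbb E|\chi(R)|^K\big)^{1/K},\qquad m=\mathbb E[\zeta\,\Psi(R)].$$

**Lemma 4.** $N\ge(\sqrt M/3)^r/r!\ge1$ *and* $m\ge N^K$.

*Proof.* Write $\chi=\chi(R)$ and $\theta=r^2M^{1/4}$. By (1), $\theta\le\sqrt{M/r}$. At most $r^j$ permutations in $S_r$ move exactly $j$ points, and each has at most $j/2$ nontrivial cycles. So on $\mathcal G$, (3) gives
$$|r!\,\chi-\zeta^r|\le\sum_{j=2}^r|\zeta|^{r-j}\theta^j.$$
Since $r$ is odd, the following hold on $\mathcal G$:

(i) If $|\zeta|\ge2\theta$, then $\chi$ has the sign of $\zeta$ and $r!\,|\chi|\ge|\zeta|^r/2$.

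(ii) If $|\zeta|<2\theta$, then $r!\,|\chi|\le2(2\theta)^r$.

By Lemma 3 and the Gaussian tail, $\mathcal G\cap\{|\zeta|\ge\sqrt M\}$ has probability at least $e^{-M}$. Hence (i) gives
$$N\ge\frac{e^{-r}M^{r/2}}{2\,r!}\ge\frac{(\sqrt M/3)^r}{r!}\ge1.$$
In case (ii) it follows that $|\chi|\le2(6/\sqrt r)^rN\le N/2$.

Let $\mathcal A=\mathcal G\cap\{|\zeta|\ge2\theta\}$. By (2),
$$\mathbb E[|\chi|^K;\mathcal A]\ge N^K-(N/2)^K-\varepsilon_0\ge N^K/2.$$
Since $K$ is odd, $\zeta\chi^K\ge2\theta|\chi|^K$ on $\mathcal A$. Therefore
$$\mathbb E[\zeta\chi^K]\ge\theta N^K-2\theta(N/2)^K-\varepsilon_0\ge N^K.$$

Finally, $\zeta\,(\Psi(R)-\chi^K)$ is a polynomial with nonnegative coefficients in independent centered Gaussians. Its mean is nonnegative, so $m\ge\mathbb E[\zeta\chi^K]$. ∎

## 4. Mean and variance of $B$

Keep $n,d,r,K$ fixed, and write $\mathbb E_t$ for expectation when the data have correlation $t\in(0,1]$. Call $t$ *admissible* if $t^4M\ge r^{10}$. By (1), $\rho$ is admissible, and so is every $t\in[1-1/M,1]$. Put
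$$\beta(t)=t^Mm/d.$$

**Proposition 5.** *There is $\varepsilon=d^{-\omega(1)}$ such that every admissible $t$ satisfies*
$$\mathbb E_t\|B-\beta(t)I\|_F^2\le\varepsilon\,\beta(t)^2.$$

*Proof.* Put $\tau=t^r$ and $\beta=\beta(t)$. The vectors $T,T'$ are centered, with covariance $I_V$ and cross-covariance $\tau I_V$. Write $\widetilde{\mathbb E}$ for expectation when $(T,T')$ is replaced by a Gaussian pair with these covariances. Steps 1–3 treat this Gaussian pair, and Step 4 returns to the data.

*Step 1: an integral formula.* Let
$$H(R)=K!\,\langle A',R^{\otimes M}A\rangle=\big\langle{:}T'^{\otimes K}{:},\,(R^{[r]})^{\otimes K}\,{:}T^{\otimes K}{:}\big\rangle.$$
Wick's formula gives
$$\mathbb E\prod_{b=0}^MR_{j_bi_b}=d^{-(M+1)/2}\sum_\mu\prod_{\{b,c\}\in\mu}\mathbf 1\{i_b=i_c\}\mathbf 1\{j_b=j_c\}.$$
Comparing with the definition of $B$, we obtain
$$B=\mathbb E_R[R\,H(R)].\tag{5}$$

*Step 2: diagrams.* Expand $H(R)$ in an orthonormal basis of $V$. Draw each of its $K$ factors $R^{[r]}$ as a *bar* labelled $R$, with a $T'$-end (the row index) and a $T$-end (the column index).

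By Wick's formula, $\widetilde{\mathbb E}H(R)$ and $\widetilde{\mathbb E}[H(R_1)H(R_2)]$ are sums over *diagrams*. A diagram is a pairing of all the ends in which no pair consists of two ends of the same type on bars with the same label. A pair of ends of different types has weight $\tau$, and any other pair has weight $1$.

The bars and pairs form cycles. Summing over the indices around a cycle gives $\chi(w)$, where $w$ is the word read along that cycle. A bar labelled $R_i$ is read as $R_i$ or $R_i^\top$ according to the direction of travel. The restriction on pairs says exactly that $w$ is reduced.

For a single factor this gives $\widetilde{\mathbb E}H(R)=\tau^K\Psi(R)$. Both $\Psi$ and the law of $R$ are invariant under orthogonal conjugation. So $\mathbb E[R\,\Psi(R)]$ is a scalar matrix, and its trace is $m$. By (5),
$$\widetilde{\mathbb E}B=\beta I.$$

*Step 3: the variance.* Let $\Gamma(R_1,R_2)$ be the covariance of $H(R_1)$ and $H(R_2)$ under $\widetilde{\mathbb E}$. By (5),
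$$\widetilde{\mathbb E}\|B-\beta I\|_F^2=\mathbb E_{R_1,R_2}\big[\langle R_1,R_2\rangle\,\Gamma(R_1,R_2)\big].\tag{6}$$
The diagrams in which no pair joins an $R_1$-bar to an $R_2$-bar sum to the product of the means. So $\Gamma$ is the sum over the remaining diagrams.

Call a bar a *loop* if its two ends are paired with each other. A loop labelled $R_i$ contributes $\tau\chi(R_i)$. Let $k_i$ be the number of $R_i$-bars that are not loops. Each remaining diagram has $k_1,k_2\ge1$. The number of diagrams with given $k_1,k_2$ is at most
$$K^{k_1+k_2}\,(2k_1+2k_2-1)!!\le(4K^2)^{k_1+k_2}.$$
Bars that are not loops lie on cycles with at least two bars. By (4), on $\mathcal G$,
$$|\Gamma|\le\sum_{k_1,k_2=1}^K(4K^2\Lambda)^{k_1+k_2}\,|\tau\chi(R_1)|^{K-k_1}\,|\tau\chi(R_2)|^{K-k_2}.$$

On $\mathcal G$ we also have $|\langle R_1,R_2\rangle|\le16d$. Insert these bounds into (6). Use the independence of $R_1$ and $R_2$, the inequality $\mathbb E|\chi(R)|^{K-k}\le N^{K-k}$, and (2) on $\mathcal G^c$. This gives
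$$\widetilde{\mathbb E}\|B-\beta I\|_F^2\le16d\,(\tau N)^{2K}\Big(\sum_{k=1}^Kq^k\Big)^2+\varepsilon_0,\qquad q=\frac{4K^2\Lambda}{\tau N}.$$

By Lemma 4, the bound $r!\le r^r$, and admissibility,
$$\frac{\Lambda}{\tau N}\le\Big(\frac{3r^2}{tM^{1/4}}\Big)^r\le\Big(\frac3{\sqrt r}\Big)^r=d^{-\omega(1)}.$$
Thus $q=d^{-\omega(1)}$ and $\tau N\ge1$. Lemma 4 also gives $\beta\ge(\tau N)^K/d\ge1/d$. Hence, uniformly in admissible $t$,
$$\widetilde{\mathbb E}\|B/\beta-I\|_F^2\le d^2(64dq^2+\varepsilon_0)=d^{-\omega(1)}.\tag{7}$$

*Step 4: from Gaussian tensors to the data.* In Hermite coordinates, $(T,T')=n^{-1/2}\sum_i\xi_i$. The $\xi_i$ are independent copies of a centered vector $\xi$ whose coordinates are Gaussian polynomials of degree $r$ and variance $1$.

Consider a monomial in $(T,T')$ with coordinates $\alpha_1,\dots,\alpha_k$, where $k\le4K$. Grouping terms according to which sample indices coincide shows that its mean is
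$$\sum_{P}\frac{n(n-1)\cdots(n-|P|+1)}{n^{k/2}}\prod_{b\in P}\mathbb E\prod_{j\in b}\xi_{\alpha_j}.$$
Here $P$ runs over the at most $k^k$ partitions of $[k]$. By Hölder's inequality and hypercontractivity, each product of expectations is at most $k^{rk/2}$ in absolute value.

Partitions with a singleton contribute zero. Pairings have prefactor $1-O(k^2/n)$, and with prefactor $1$ they would sum to the Gaussian moment. Every other partition has $|P|\le(k-1)/2$, so its prefactor is at most $n^{-1/2}$. Therefore $\mathbb E_t$ and $\widetilde{\mathbb E}$ differ by at most $d^{O(M)}n^{-1/2}$ on this monomial.

Each entry of $A$ is a combination of at most $d^M$ Hermite polynomials in $T$, with coefficients in $[-1,1]$. Each of these has degree $K$ and size at most $K!$. The same holds for $A'$ and $T'$. So $\|B\|_F^2$ and $\operatorname{tr}B$ have degree at most $4K$ and size $d^{O(M)}$ in $(T,T')$. Since $\beta\ge1/d$, the same is true of $\|B/\beta-I\|_F^2$.

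Replacing $\widetilde{\mathbb E}$ by $\mathbb E_t$ in (7) thus costs at most $d^{O(M)}n^{-1/2}$. By (1), this is at most $n^{-1/3}=d^{-\omega(1)}$. ∎

## 5. Proof of Theorem 1

In low dimension $\sigma$ can be far smaller than the error in Proposition 5, so we must gain a factor $\sigma$. We do this by showing that only the antisymmetric part of $B$ matters, and that it vanishes as the noise does. From now on $\beta=\beta(\rho)$.

Let $p(t)=\mathbb E_t\|B-B^\top\|_F^2$. The integrand is a polynomial in the data, of degree at most $2M$ in the $x_i$. By Wick's formula, $p$ is a polynomial in $t$ of degree at most $2M$. At $t=1$ we have $v'_\mu=v_\mu$, so $B$ is symmetric and $p(1)=0$. Proposition 5 gives $0\le p(t)\le4\varepsilon\beta(t)^2$ for admissible $t$.

If $1-\rho\ge1/M$, then $p(\rho)\le4M(1-\rho)\varepsilon\beta^2$. Otherwise, the Markov brothers' inequality on $[1-1/M,1]$ gives
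$$p(\rho)\le32M^3(1-\rho)\,\varepsilon\beta(1)^2,$$
and $\beta(1)=\rho^{-M}\beta\le4\beta$. Since $1-\rho\le\sigma^2$, in both cases
$$p(\rho)\le512M^3\varepsilon\,\sigma^2\beta^2.\tag{8}$$

Write $B/\beta=S+W$, with $S$ symmetric and $W$ antisymmetric. By Proposition 5, $\|B/\beta-I\|_F\le1/2$ with probability at least $1-4\varepsilon$. On this event $B$ is invertible and $S\succeq I/2$. From $\langle\widehat Q,B\rangle\ge\langle I,B\rangle$ we then get
$$\tfrac14\|\widehat Q-I\|_F^2\le\tfrac12\operatorname{tr}\big[(I-\widehat Q)S(I-\widehat Q)^\top\big]=\langle I-\widehat Q,S\rangle\le\langle\widehat Q-I,W\rangle.$$
Hence $\|\widehat Q-I\|_F\le4\|W\|_F=2\|B-B^\top\|_F/\beta$. By (8),
$$\mathbb P\big(\|\widehat Q-I\|_F>\sigma d^{-a}\big)\le4\varepsilon+2048M^3d^{2a}\varepsilon=d^{-\omega(1)}.\qquad∎$$

## 6. Proof of Theorem 2

In both parts $J\ge\log n$ for large $n$, so
$$\rho^2\ge1-e^{-2\log n/d}\ge\min\{1/2,\ \log n/d\}.\tag{9}$$
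Thus $\rho^{-4}\le\max\{4,d^2/\log^2n\}$. If $d\le(\log n)^{3/2}/(\log\log n)^7$, this implies (H).

By Theorem 1, we may therefore work on the event
$$\|\widehat Q-I\|\le\sigma d^{-2}.\tag{10}$$
The matrix $\widehat Q$ depends on the data, so the estimates below are made uniformly over all matrices satisfying (10). They are robust versions of the arguments in [DCK].

### (a) Exact recovery

Let $\widehat\pi$ maximize $\sum_i\langle y_i,\widehat Qx_{\psi(i)}\rangle$ over $\psi\in S_n$. This is a linear assignment problem, solvable in time $O(n^3)$. If $\widehat\pi\ne\mathrm{id}$, then some cycle of $\widehat\pi$, of length $k\ge2$, has nonnegative gain over the identity.

Fix a cycle of length $k$. Let $X$, $Z$ and $Y=\rho X+\sigma Z$ be the $k\times d$ matrices of its points. Let $P$ be the cyclic shift and $\Delta=(P-I)X$. Then $\langle X,\Delta\rangle=-\|\Delta\|_F^2/2$. Put $\eta=1/d$. By (10), the gain is at most
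$$-\tfrac\rho2\|\Delta\|_F^2+\sigma\langle Z,\Delta\rangle+\sigma\eta\|Y\|_F\|\Delta\|_F.$$

Multiply by $\rho/(2\sigma^2)$, put $U=(\rho/\sigma)\Delta$, and use $\|Y\|_F^2\le\|X\|_F^2+\|Z\|_F^2$. A nonnegative gain then implies $F\ge0$, where
$$F=-\frac{1-\eta}4\|U\|_F^2+\frac12\langle Z,U\rangle+\frac\eta4\big(\|X\|_F^2+\|Z\|_F^2\big).$$
This variable does not involve $\widehat Q$. Integrating over $Z$ gives
$$\mathbb E_Ze^F\le(1-\eta/2)^{-kd/2}\exp\Big(-\frac{1-3\eta}8\|U\|_F^2+\frac\eta4\|X\|_F^2\Big).$$

Let $s=\rho^2/\sigma^2$. The eigenvalues $\lambda_1,\dots,\lambda_k$ of $(P-I)^\top(P-I)/4$ lie in $[0,1]$ and sum to $k/2$. Integrate over $X$ and use $1+s\lambda\ge(1+s)^\lambda$:
$$\mathbb Ee^F\le(1-3\eta)^{-kd}\prod_j(1+s\lambda_j)^{-d/2}\le e^{4k}(1+s)^{-kd/4}=e^{4k-kJ/2}.$$

There are at most $n^k$ cycles of length $k$. So the probability that (10) holds and $\widehat\pi\ne\mathrm{id}$ is at most
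$$\sum_{k\ge2}\big(e^4ne^{-J/2}\big)^k=o(1).\qquad∎$$

### (b) Almost exact recovery

Let $\gamma=\min\{(J-\log n)/2,\ d\}$. Then $\gamma/(\rho\sqrt d)\to\infty$. By (9), $\rho\sqrt d\to\infty$, so also $\gamma\to\infty$. Call $(i,j)$ a *candidate* if $|x_j|,|y_i|\le2\sqrt d$ and
$$\widehat u_{ij}^{\,2}\le|y_i|^2+2\gamma,\qquad\text{where }\widehat u_{ij}=|y_i-\rho\widehat Qx_j|/\sigma.$$
Keep the candidates that share neither their first nor their second coordinate with another candidate. Extend them arbitrarily to a permutation. This takes time $n^{2+o(1)}$.

Let $u_{ij}=|y_i-\rho x_j|/\sigma$. Under the two norm bounds, (10) gives $|u_{ij}-\widehat u_{ij}|\le2d^{-3/2}$. If either quantity is at most $\sqrt{6d}$, their squares differ by at most $1$. So, under the norm bounds,
$$u_{ij}^2\le|y_i|^2+2\gamma-1\ \Longrightarrow\ (i,j)\text{ is a candidate}\ \Longrightarrow\ u_{ij}^2\le|y_i|^2+2\gamma+1.$$

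For $j=i$, the variable $u_{ii}^2-|y_i|^2=|z_i|^2-|y_i|^2$ has mean $0$ and variance $4\rho^2d$. By Chebyshev's inequality, the condition on the left and the norm bounds hold with probability $1-o(1)$.

For $j\ne i$, the vectors $x_j$ and $y_i$ are independent. The variable $\exp(J+(|y_i|^2-u_{ij}^2)/2)$ is the density of $N(\rho x_j,\sigma^2I)$ relative to $N(0,I)$, evaluated at $y_i$, so it has mean $1$. The condition on the right therefore has probability at most $e^{-J+\gamma+1/2}=o(1/n)$.

By Markov's inequality, with probability $1-o(1)$ the candidates include $n-o(n)$ true pairs and only $o(n)$ false pairs. Each false candidate eliminates at most two true ones, so the output has $o(n)$ errors. ∎

## 7. Evidence that the exponents are optimal

Let $\mathbb P_1$ be the model with uniform $\pi$ and Haar-distributed $Q$. Let $\mathbb P_0$ be the law of two independent standard Gaussian clouds. Define
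$$\mathrm{Adv}_D=\sup_{\deg f\le D}\frac{\mathbb E_{\mathbb P_1}f-\mathbb E_{\mathbb P_0}f}{\sqrt{\operatorname{Var}_{\mathbb P_0}f}},$$
where $f$ ranges over nonconstant polynomials in the data. Related low-degree calculations appear in [NSX] and [HJLL]. We include a short proof of the form needed here.

**Proposition 6.** *We have $\mathrm{Adv}_D^2\le\sum_{1\le j\le D/4}(11j\rho^4)^j$. In particular, $\mathrm{Adv}_D\to0$ if $D\rho^4\to0$.*

*Proof.* View the clouds as vectors $X,Y\in\mathbb R^{nd}$, on which $g=(\pi,Q)$ acts orthogonally. By Mehler's formula, the likelihood ratio given $g$ is
$$\sum_k\rho^k\langle\Phi_k(Y),g^{\otimes k}\Phi_k(X)\rangle.$$
Averaging over $g$ replaces $g^{\otimes k}$ by the orthogonal projection onto the invariants in $S^k(\mathbb R^{nd})$. Let $a_k$ be its rank. The $k$th term then lies in the Gaussian chaos of order $2k$ and has squared norm $\rho^{2k}a_k$. Hence
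$$\mathrm{Adv}_D^2=\sum_{1\le k\le D/2}\rho^{2k}a_k.$$

The number $a_k$ is the dimension of the space of invariant homogeneous polynomials of degree $k$. By the first fundamental theorem for $O(d)$, this space is spanned by $S_n$-symmetrized monomials in the inner products $\langle x_i,x_{i'}\rangle$. So $a_k=0$ for odd $k$, and $a_{2j}$ is at most the number of multigraphs, with loops allowed, that have $j$ edges on $2j$ labelled vertices. That number is at most $\binom{2j^2+2j}{j}\le(11j)^j$. ∎

This bound concerns detection, but recovery implies detection when $d=n^{o(1)}$ and $\rho^2d\ge3\log n$. To see this, let
$$G(\psi)=\Big\|\sum_iy_ix_{\psi(i)}^\top\Big\|_F.$$
Under $\mathbb P_1$, with high probability,
$$G(\pi)\ge d^{-1/2}\sum_i\langle y_i,Qx_{\pi(i)}\rangle\ge(1-o(1))\,n\sqrt{3\log n}.$$
Under $\mathbb P_0$, condition on the $n\times d$ matrix $X$, whose operator norm is $(1+o(1))\sqrt n$ with high probability. Each $G(\psi)$ is $\|X\|$-Lipschitz in $Y$ and has mean at most $d\|X\|$. Concentration and a union bound over the $n!$ permutations give $\max_\psi G(\psi)\le(1+o(1))\,n\sqrt{2\log n}$ with high probability. So thresholding $G(\widehat\pi)$ turns any exact recovery algorithm into a consistent test.

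Now fix $\delta>0$. If $d\ge(\log n)^{3/2+\delta}$ and $\rho^2=\Theta(\log n/d)$, Proposition 6 shows that polynomials of degree $(\log n)^{1+\delta}$ have vanishing advantage. The same holds whenever $\rho\le(\log n)^{-1/4-\delta}$. In polylogarithmic dimension, the low-degree heuristic therefore predicts that neither the exponent $3/2$ in Theorem 2 nor the exponent $1/4$ implicit in (H) can be improved. This is evidence of hardness, not a lower bound against all algorithms. Theorems 1 and 2 do not depend on it.
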